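\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\oFq}{\overline{\FF}_q}
\newcommand{\eps}{\varepsilon}
\newcommand{\unit}[1]{\langle #1 \rangle}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Goss $L$-functions at fractional arguments]{Transcendence of values
of Goss $L$-functions \\ at fractional arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

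\subjclass[2020]{Primary 11J93; Secondary 11M38, 11B85, 16R10}


\begin{abstract}
We prove that Goss $L$-functions of $\FF_q[\theta]$ take transcendental
values at certain non-integral rational points. Examples are $\zeta(1/b)$
for every divisor $b \geq 3$ of $q-1$ and, when $q \geq 3$, the values
$L(n+1/(q^h-1),\chi)$ for every Dirichlet character $\chi$, every integer
$n$, and all large $h$. The proofs apply the Amitsur-Levitzki identity to
Cartier operators.
\end{abstract}

\keywords{Goss $L$-functions, fractional arguments, transcendence, Cartier
operators, Amitsur-Levitzki identity}

\maketitle

\section{Introduction}

A Goss $L$-function can be evaluated at any rational number whose
denominator is prime to the characteristic, but the transcendence theory of
these functions has been concerned with integer arguments. Here we prove
transcendence at fractional arguments. The fractions are subject to
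conditions on their digits, yet for each Dirichlet character of
$\FF_q[\theta]$, $q \geq 3$, they form a dense subset of $\ZZ_p$.

Let $q$ be a power of a prime $p$, and put $A := \FF_q[\theta]$,
$K := \FF_q(\theta)$, and $u := 1/\theta$. Let $\KK$ be a completed algebraic
closure of $\laurent{\FF_q}{u}$. We write $A_{+,d}$ for the set of monic
polynomials of degree $d$, and for $a \in A_{+,d}$ we put
$\unit{a} := u^d a \in 1 + u\FF_q[u]$. For a Dirichlet character
$\chi : A \to \oFq$, Goss \cite[Ch.~8]{Goss} defines
\[
  L(x,y;\chi) := \sum_{d \geq 0} x^{-d} S_d(y,\chi), \qquad
  S_d(y,\chi) := \sum_{a \in A_{+,d}} \chi(a) \unit{a}^{-y},
\]
and the series converges for all $(x,y) \in \KK^\times \times \ZZ_p$. If
$y \in \QQ \cap \ZZ_p$, then any choice of the root $\theta^y$ gives the value
\[
  L(y,\chi) := L(\theta^y,y;\chi) = \sum_{d \geq 0}\ \sum_{a \in A_{+,d}}
  \frac{\chi(a)}{a^y}.
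\]
For the character of conductor $1$ we write $\zeta(x,y)$ and $\zeta(y)$. We
let $K'$ be the union of the fields $\oFq(\theta^{1/b})$, $p \nmid b$, so that
$\theta^y \in K'$. Transcendence will always be over $K$.

At positive integers these values are well understood. Yu~\cite{Yu91} showed
that every $\zeta(n)$ is transcendental, and Chang and Yu~\cite{CY07} found all
algebraic relations among them. Lutes and Papanikolas~\cite{LP13} used
Anderson's log-algebraicity theorem~\cite{And96} to prove that $L(1,\chi)$ is
transcendental for characters of prime modulus, and they computed the
transcendence degree of these values. Later work treats elliptic
curves~\cite{GN}, $L$-functions of Drinfeld modules~\cite{GeNa}, and Artin
twists at all positive integers~\cite{Ye}. Each of these proofs expresses the
values through logarithms on a Drinfeld or Anderson module. We know of no such
expression when $y \notin \ZZ$, where $L(y,\chi)$ is a sum of radicals
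generating an infinite Kummer extension. By a different method we obtain the
following two theorems.

\begin{theorem} \label{T:Zeta}
Let $y \in \QQ \cap \ZZ_p$, $y \notin \ZZ$. Write
$-y = \sum_{i \geq 0} c_i q^i$ with $0 \leq c_i < q$, and let $\ell$ be the sum
of the digits in one period of the eventually periodic sequence $(c_i)$.
Suppose that
\begin{enumerate}
\item[(a)] $2\ell + c_i \leq q-1$ for all $i$;
\item[(b)] either all $c_i$ are less than $p$, or all non-zero $c_i$ are equal
to the same divisor of $q-1$.
\end{enumerate}
Then $\zeta(x,y)$ is transcendental for every non-zero $x \in K'$. In
particular, $\zeta(1/b)$ is transcendental for every divisor $b \geq 3$ of
$q-1$.
\end{theorem}

\begin{theorem} \label{T:L}
Let $q \geq 3$, and let $\chi$ be a primitive Dirichlet character whose
conductor has degree $N \geq 0$. Let $h \geq 1$ and $n$ be integers with
\[
  q^h \geq 4(N+h+3), \qquad |n| \leq q^h-2,
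\]
and put $y = n + 1/(q^h-1)$. Then $L(x,y;\chi)$ is transcendental for every
non-zero $x \in K'$. In particular, $L(y,\chi)$ is transcendental.
\end{theorem}

The last assertion extends to imprimitive characters, because the missing Euler
factors are algebraic and non-zero. When $q = p$, condition (b) is automatic,
and Theorem~\ref{T:Zeta} covers all $y \in \frac{1}{p-1}\ZZ$ with
$0 < y \leq 1/3$. We also show in \S\ref{S:examples} that
$\zeta(1/2) \notin K(\sqrt{\theta})$ for odd $q \geq 5$.

To our knowledge these are the first transcendence results for Goss
$L$-functions at non-integral rational points. For the Carlitz-Goss gamma
function the corresponding problem was solved by Thakur~\cite{Thakur96},
Allouche~\cite{All96}, and Mend\`es France and Yao~\cite{MFY97}, whose arguments
depend on its product expansion. For the Riemann zeta function it appears among
the problems collected by Waldschmidt~\cite{Wald04}. We expect $L(y,\chi)$ to be
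transcendental at every non-integral $y \in \QQ \cap \ZZ_p$, but we do not prove
this. In particular the case $q=2$, the transcendence of $\zeta(1/2)$, and the
question of algebraic independence are left open.

The proofs begin with an $\FF_q$-linear equation for the supposed algebraic
number, as in Wade's method~\cite{Wade41}, and they use the Cartier operators
of automata theory~\cite{CKMR}. On polynomial multiples of a radical
$\unit{a}^{-y}$ these operators act through matrices whose size is linear in
$\deg a$. The new step is to apply the Amitsur-Levitzki identity~\cite{AL50} to
these matrices. It produces a linear functional that kills all terms with
$\deg a < d$, and that involves so few coefficients that it also kills
$S_e(y,\chi)$ for $e > d$. A degree estimate then shows that it does not kill
$S_d(y,\chi)$. The Amitsur-Levitzki identity is the only result that we quote.

\section{Preliminaries on power sums and Cartier operators} \label{S:prelims}

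Throughout, $y \in \QQ \cap \ZZ_p$ is not an integer and $\chi$ is primitive.
For functions of $u$, the symbols $\deg$ and $\ord$ denote the degree in $u$ and
the order of vanishing at $u=0$, and $[u^i]\,g$ is the coefficient of $u^i$ in
$g$. The sum of the base $q$ digits of an integer $k \geq 0$ is denoted by
$\sigma(k)$.

Let $h$ be the eventual period of the digits $c_i$ of $-y$, and put $Q := q^h$.
Let $k_m$ be the least non-negative residue of $-y$ modulo $Q^m$. There are
integers $m_0$ and $c$, with $1 \leq c \leq Q-2$, such that
\begin{equation} \label{E:digits}
  -y = k_m + Q^m \gamma, \qquad \gamma := \frac{c}{1-Q}, \qquad m \geq m_0.
\end{equation}
We put $\ell := \sigma(c)$, so that $\sigma(k_{m+1}) = \sigma(k_m) + \ell$ for
$m \geq m_0$.

The order of $\chi$ is prime to $p$, so its conductor is square-free. A
non-trivial character modulo a prime is a power of evaluation at a root of that
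prime. Writing the exponents in base $q$, we obtain
\[
  \chi(a) = \prod_z a(z)^{s_z}, \qquad 0 \leq s_z \leq q-1,
\]
where $z$ runs over the roots of the conductor and $0^0 = 1$. We set $s_0 := 0$
if $0$ is not a root. In every case $s_0 \leq q-2$, by primitivity. Put
$s := \sum_z s_z$, and let $\FF$ be a finite extension of $\FF_q$ containing
all of the roots.

Now fix $d$, and let $X_0, \dots, X_d$ be variables. For a polynomial $\Phi$ in
these variables and a monic $a$ with $\unit{a} = 1 + a_1u + \dots + a_du^d$, we
write $\Phi(a)$ for $\Phi(1,a_1,\dots,a_d)$. If $k = w_1 + \dots + w_P$ is a sum
of $P = \sigma(k)$ powers of $q$, we define
\[
  \bff(u) := \sum_{i=0}^d X_i u^i, \qquad
  \bff^{[k]} := \prod_{\mu=1}^P \bff(u^{w_\mu}), \qquad
  \bchi := \prod_z \Bigl( \sum_{i=0}^d X_i z^{d-i} \Bigr)^{s_z}.
\]
Thus $\bff^{[k]}$ and $\bchi$ are forms in the $X_i$ of degrees $\sigma(k)$ and
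$s$, whose values at $a \in A_{+,d}$ are $\unit{a}^k$ and $\chi(a)$. Monomials
in the $X_i$ are ordered lexicographically: $M < M'$ if $M$ has the smaller
exponent at the largest index where the two differ. This order is compatible
with multiplication.

\begin{lemma} \label{L:sum}
Let $\Phi \in \FF[u][X_0,\dots,X_d]$ be a form of degree $(q-1)d + \eps$, where
$\eps < q-1$. If $\eps < 0$, then $\sum_{a \in A_{+,d}} \Phi(a) = 0$. If
$\eps \geq 0$, then this sum is $(-1)^d$ times the coefficient in $\Phi$ of
\[
  \Pi := X_0^{\eps} (X_1 \cdots X_d)^{q-1}.
\]
\end{lemma}

\begin{proof}
This follows from the standard fact that $\sum_{\alpha \in \FF_q} \alpha^i$ is
$-1$ if $i$ is a positive multiple of $q-1$ and is $0$ for all other
$i \geq 0$.
\end{proof}

Modulo $u^{q^j}$, the series $\unit{a}^{-y}$ depends only on the first $j$
digits of $-y$. Hence
\begin{equation} \label{E:ord}
  \ord S_d(y,\chi) \geq q^j \quad \text{if} \quad
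  s + c_0 + \dots + c_{j-1} < (q-1)d.
\end{equation}
For $d > s$ we may always take $j = d-s-1$.

Let $\cB$ be a commutative ring. We define $\cB$-linear operators on
$\laurent{\cB}{u}$ by
\[
  \Lambda \Bigl( \sum_i g_i u^i \Bigr) := \sum_i g_{Qi} u^i, \qquad
  T_\eta(g) := \Lambda(\eta g), \quad \eta \in \cB[u].
\]
Then $\Lambda(g_1(u^Q) g_2) = g_1 \Lambda(g_2)$, and each $T_\eta$ preserves
$u\cB[u]$. For $\eta_1, \dots, \eta_{2r} \in \cB[u]$ we put
\begin{align*}
  \St(\eta_1,\dots,\eta_{2r}) &:= \sum_{\pi \in \mathfrak{S}_{2r}} \sgn(\pi)\,
  T_{\eta_{\pi(1)}} \cdots T_{\eta_{\pi(2r)}}, \\
  \omega_r(\eta_1,\dots,\eta_{2r}) &:=
  [u]\, \St(\eta_1,\dots,\eta_{2r})(u^{r+1}).
\end{align*}
Both are alternating and $\cB$-multilinear in the $\eta_\mu$. For $r=0$ the
operator $\St$ is the identity and $\omega_0 = 1$. Let $W_r$ be the $\cB$-span
of $u, \dots, u^r$, with $W_0 = 0$.

\begin{theorem}[Amitsur-Levitzki~\cite{AL50}] \label{T:AL}
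If $T_1, \dots, T_{2r}$ are $r \times r$ matrices over a commutative ring, then
$\sum_{\pi \in \mathfrak{S}_{2r}} \sgn(\pi)\, T_{\pi(1)} \cdots T_{\pi(2r)} = 0$.
\end{theorem}

Part (b) of the next lemma is modeled on the staircase of matrix units that is
traditionally used to show that Theorem~\ref{T:AL} is sharp.

\begin{lemma} \label{L:stair}
\textup{(a)} If $\deg \eta_\mu \leq (Q-1)(r+1)$ for all $\mu$, then each
$T_{\eta_\mu}$ preserves $W_r$, and $\St(\eta_1,\dots,\eta_{2r})$ vanishes on
$W_r$.

\textup{(b)} Let $r \geq 1$, and let $t_1, \dots, t_{2r}$ be distinct integers
in $[0,(Q-1)r]$. Then $\omega_r(u^{t_1},\dots,u^{t_{2r}}) = 0$ unless $(Q-1)r$
and $(Q-1)r-1$ both occur among the $t_\mu$. If they do, then up to sign it
equals the value of $\omega_{r-1}$ at the remaining $2r-2$ monomials.
\end{lemma}

\begin{proof}
The element $T_{u^t}(u^j)$ is $u^{(t+j)/Q}$ if $Q \mid t+j$ and is $0$
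otherwise. If $0 \leq t \leq (Q-1)(r+1)$ and $1 \leq j \leq r$, then
$0 < (t+j)/Q < r+1$. So $W_r$ is preserved, and (a) follows from
Theorem~\ref{T:AL}.

For (b), let $0 \leq t \leq (Q-1)r$. Then $T_{u^t}(u^{r+1})$ equals $u^r$ if
$t = (Q-1)r-1$ and lies in $W_{r-1}$ otherwise. Likewise $T_{u^t}(u^r)$ equals
$u^r$ if $t = (Q-1)r$ and lies in $W_{r-1}$ otherwise. Grouping the terms of
$\St$ according to the two operators that are applied first, we have
\[
  \St(u^{t_1},\dots,u^{t_{2r}}) = \sum_{\mu \neq \nu}
  \pm \St\bigl( u^{t_i} : i \neq \mu,\nu \bigr)\,
  T_{u^{t_\mu}} T_{u^{t_\nu}}.
\]
Apply this to $u^{r+1}$. By part (a), with $r-1$ in place of $r$, only the term
with $t_\nu = (Q-1)r-1$ and $t_\mu = (Q-1)r$ can survive, and in that term
$T_{u^{t_\mu}} T_{u^{t_\nu}}(u^{r+1}) = u^r$.
\end{proof}

We call a sequence of integers $0 = j_0 < j_1 < \dots < j_r$, $r \geq 1$,
\emph{admissible for $d$} if
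\[
  j_r \in \{d-1,d\}, \qquad c(j_i - j_{i-1}) \leq Q-3 \quad (1 \leq i \leq r).
\]
Given such a sequence, we set
\[
  J_{2i} := (Q-1)i - cj_i, \qquad J_{2i-1} := J_{2i}-1 \qquad (1 \leq i \leq r).
\]
Admissibility implies that $0 < J_1 < J_2 < \dots < J_{2r}$. Taking
$\cB = \FF_p[X_0,\dots,X_d]$, we obtain a form of degree $2r\ell$,
\[
  R := \omega_r\bigl( u^{J_1}\bff^{[c]}, \dots, u^{J_{2r}}\bff^{[c]} \bigr)
  \in \FF_p[X_0,\dots,X_d].
\]

\begin{lemma} \label{L:R}
The smallest monomial occurring in $R$ is
$M_0 := (X_{j_1} \cdots X_{j_r})^{2\ell}$, and its coefficient is $\pm 1$.
\end{lemma}

\begin{proof}
Multiplying out the product, we write $\bff^{[c]}$ as a sum of terms $Mu^t$,
where $M$ is a monomial of degree $\ell$. If $M$ involves only
$X_0, \dots, X_j$, then $t \leq cj$. Equality holds for exactly one such term,
namely $X_j^\ell u^{cj}$. By multilinearity, $R$ is the sum of the expressions
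\[
  M^{(1)} \cdots M^{(2r)}\,
  \omega_r\bigl( u^{J_1+t_1}, \dots, u^{J_{2r}+t_{2r}} \bigr)
\]
over all choices of $2r$ terms $M^{(\mu)}u^{t_\mu}$.

Consider a non-zero expression with $M^{(1)} \cdots M^{(2r)} \leq M_0$. Its
exponents $J_\mu + t_\mu$ are distinct, because $\omega_r$ is alternating. No
variable of index greater than $j_r$ occurs, so
$J_\mu + t_\mu \leq J_\mu + cj_r$. This bound is $(Q-1)r$ for $\mu = 2r$, it is
$(Q-1)r-1$ for $\mu = 2r-1$, and it is smaller for all other $\mu$.
Lemma~\ref{L:stair}(b) therefore forces
$M^{(2r)} = M^{(2r-1)} = X_{j_r}^\ell$, and it reduces us to the same situation
with $r-1$ in place of $r$. Continuing, we find
$M^{(2i)} = M^{(2i-1)} = X_{j_i}^\ell$ for all $i$. By the same lemma this one
choice contributes $\pm M_0$.
\end{proof}

Finally, for an admissible sequence and an integer $m \geq 0$, we define an
$\FF$-linear functional on $\laurent{\FF}{u}$ by
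\begin{equation} \label{E:lambda}
  \lambda(g) := [u]\, \St(u^{J_1},\dots,u^{J_{2r}})(\Lambda^m g).
\end{equation}

\begin{lemma} \label{L:lambda}
\textup{(a)} If $\ord g > Q^{m+2r}$, then $\lambda(g) = 0$.

\textup{(b)} Let $a \in A_{+,e}$ with $e \leq d$, and let $H \in u\FF[u]$
satisfy $\deg H < (r+2)Q^m$. Then
\[
  \lambda\bigl( H \unit{a}^{Q^m\gamma} \bigr)
  = R(a) \cdot \bigl[ u^{(r+1)Q^m} \bigr] H.
\]
\end{lemma}

\begin{proof}
Part (a) holds because $\ord T_\eta(g) \geq (\ord g)/Q$ for every polynomial
$\eta$. For (b), put $f := \unit{a}$. Since $\gamma = c + Q\gamma$ and
$f^\gamma$ has coefficients in $\FF_q$, we have
$T_\eta(g f^\gamma) = f^\gamma\, T_{\eta f^c}(g)$ and
$\Lambda^m(H f^{Q^m\gamma}) = f^\gamma \Lambda^m H$. Thus
\[
  \lambda\bigl( H f^{Q^m\gamma} \bigr) = [u] \Bigl( f^\gamma \cdot
  \St(u^{J_1}f^c,\dots,u^{J_{2r}}f^c)(\Lambda^m H) \Bigr).
\]
The second factor lies in $u\FF[u]$ and $f^\gamma \equiv 1 \pmod{u}$, so we may
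drop $f^\gamma$. Each $u^{J_\mu}f^c$ has degree at most
$(Q-1)r + c(d-j_r) \leq (Q-1)(r+1)$, and so the operator kills $W_r$ by
Lemma~\ref{L:stair}(a). The result follows, because $\Lambda^m H$ is congruent
modulo $W_r$ to $([u^{(r+1)Q^m}]H)\, u^{r+1}$.
\end{proof}

\section{Degree estimates and the proofs of Theorems~\ref{T:Zeta}
and~\ref{T:L}} \label{S:proofs}

The functional $\lambda$ reduces transcendence to a lower bound for the degree
of an explicit polynomial. We abbreviate $S_d := S_d(y,\chi)$.

\begin{proposition} \label{P:crit}
Assume that $\ell \leq q-1$. Suppose that there is $\kappa > 0$ such that for
every large $d$ we can find an admissible sequence with $j_r = d-1$ and an
integer $m \geq \kappa d$ with the following properties, where $k := k_m$.
\begin{enumerate}
\item[(i)] The integer $\eps := s + 2r\ell + \sigma(k) - (q-1)d$ satisfies
$0 \leq \eps < \ell$.
\item[(ii)] The polynomial
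$U := \sum_{a \in A_{+,d}} R(a)\chi(a)\unit{a}^k \in \FF[u]$ has degree at
least $(d-\frac23)k$.
\end{enumerate}
Then $L(x,y;\chi)$ is transcendental for every non-zero $x \in K'$.
\end{proposition}

\begin{proof}
Suppose that $L(x,y;\chi)$ is algebraic. We enlarge $\FF$ and choose $b$ prime
to $p$ so that $x \in \FF(u^{1/b})$ and $\FF$ contains the $b$-th roots of unity.
Write $x^{-1} = F/E$ with $F \in \FF[u^{1/b}]$ and $E \in \FF[u]$. Expanding each
$F^e$ in the basis $1, u^{1/b}, \dots, u^{(b-1)/b}$, we obtain
$L(x,y;\chi) = \sum_{j=0}^{b-1} u^{j/b} Z_j$ with $Z_j \in \laurent{\FF}{u}$.
The automorphisms of $\laurent{\FF}{u^{1/b}}$ over $\laurent{\FF}{u}$ preserve
algebraicity, so each $Z_j$ is algebraic. For a suitable $j$ we thus have an
algebraic element
\[
  Z = \sum_{e \geq 0} x_e S_e, \qquad x_e = \frac{F_e}{E^e}, \quad
  F_e \in \FF[u], \quad \deg F_e = O(e),
\]
in which infinitely many $x_e$ are non-zero.

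The powers $Z^{Q^i}$ are linearly dependent over $\FF[u]$. Choose a non-trivial
relation
\begin{equation} \label{E:Ore}
  \sum_{i=0}^I \beta_i Z^{Q^i} = 0, \qquad \beta_i \in \FF[u],
\end{equation}
with $I$ minimal. Then $\beta_0 \neq 0$ (this is Ore's lemma). Indeed, otherwise
we could multiply by a power $u^j$ with $\Lambda(u^j\beta_I) \neq 0$, apply
$\Lambda$, and take $Q$-th roots of all coefficients, which would give a shorter
relation.

Fix a large $d$ with $x_d \neq 0$, together with the data provided by the
hypothesis. Constants below may depend on $Z$ and on \eqref{E:Ore}, but not on
$d$, $e$, or $a$. By \eqref{E:digits}, for $0 \leq i \leq I$ we have
\begin{equation} \label{E:k}
  Q^i k_{m-i} = \frac{cQ^m}{Q-1} + O(1) = k + O(1), \qquad
  \sigma(Q^i k_{m-i}) = \sigma(k) - i\ell.
\end{equation}
Also $Q^{m-1} \leq k < Q^m$, so $k$ grows exponentially with $d$, whereas
$m + 2r = O(d)$ by~(i). Put $g := u^t E^{dQ^I}$, where the integer $t$ is
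determined by
\begin{equation} \label{E:t}
  \deg (g \beta_0 x_d U) = (r+1)Q^m.
\end{equation}
Admissibility gives $cd \leq (Q-3)(r+1)$. Since $\deg U \leq dk$, it follows from
\eqref{E:k} that $t \geq Q^{m-1} - O(d)$. Thus $t$ also grows exponentially
with~$d$.

We multiply \eqref{E:Ore} by $g$ and apply $\lambda$, which is continuous by
Lemma~\ref{L:lambda}(a). This gives
\begin{equation} \label{E:main}
  \sum_{i=0}^I \sum_{e \geq 0}
  \lambda\bigl( g \beta_i x_e^{Q^i} S_e^{Q^i} \bigr) = 0.
\end{equation}
We will show that exactly one term of this sum is non-zero.

First let $e > d$. By (i), $s + \sigma(k_{m+2r}) = (q-1)d + \eps < (q-1)e$.
Hence \eqref{E:ord} shows that, for some constant $C > 0$,
\[
  \ord \bigl( g \beta_i x_e^{Q^i} S_e^{Q^i} \bigr) \geq
  t - Ce + \max\bigl( Q^{m+2r},\, q^{e-s-1} \bigr).
\]
If $Ce < t$, the right-hand side exceeds $Q^{m+2r}$. If $Ce \geq t$, then $e$ is
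exponentially large in $d$, so $q^{e-s-1} - Ce > Q^{m+2r}$ and the same is true.
By Lemma~\ref{L:lambda}(a), all terms with $e > d$ vanish.

Now let $e \leq d$. By \eqref{E:digits},
\[
  g \beta_i x_e^{Q^i} S_e^{Q^i} =
  \sum_{a \in A_{+,e}} H_{i,a} \unit{a}^{Q^m\gamma}, \qquad
  H_{i,a} := g \beta_i \bigl( x_e \chi(a) \bigr)^{Q^i} \unit{a}^{Q^i k_{m-i}}.
\]
Here $H_{i,a} \in u\FF[u]$, and from \eqref{E:k}, \eqref{E:t}, and (ii) we get
\[
  \deg H_{i,a} \leq (r+1)Q^m + \bigl( e - d + \tfrac23 \bigr)k + O(d).
\]
This is less than $(r+1)Q^m$ if $e < d$, and it is less than $(r+2)Q^m$ if
$e = d$. By Lemma~\ref{L:lambda}(b) the terms with $e < d$ vanish, and
\eqref{E:main} becomes
\[
  \sum_{i=0}^I \bigl[ u^{(r+1)Q^m} \bigr] \Biggl( g \beta_i x_d^{Q^i}
  \sum_{a \in A_{+,d}} R(a) \chi(a)^{Q^i} \unit{a}^{Q^i k_{m-i}} \Biggr) = 0.
\]
Since $\chi(a)^{Q^i} = \prod_z a(z^{Q^i})^{s_z}$, the inner summand is the value
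at $a$ of a form of degree $(q-1)d + \eps - i\ell$. For $i \geq 1$ the inner sum
is therefore $0$, by (i) and Lemma~\ref{L:sum}. By \eqref{E:t}, the term $i=0$
is the leading coefficient of $g\beta_0 x_d U$. This is a contradiction.
\end{proof}

To verify condition (ii) we use a rearrangement argument of the kind that occurs
in the study of the zeros of $\zeta(x,y)$ (see \cite{DV96}, \cite{Sheats98}).
Write $k = w_1 + \dots + w_P$, where $P = \sigma(k)$ and
$w_1 \geq \dots \geq w_P$ are powers of $q$, and set $w_\mu := 0$ for $\mu > P$.
For a monomial $M = X_{v_1} \cdots X_{v_P}$ with $v_1 \geq \dots \geq v_P$, let
$\phi_k(M) \in \FF_p[u]$ be its coefficient in $\bff^{[k]}$. This is the sum of
$u^{\sum v'_\mu w_\mu}$ over the distinct rearrangements $(v'_\mu)$ of
$(v_\mu)$. If $w_\mu > w_\nu$ and $v'_\mu < v'_\nu$, then exchanging $v'_\mu$
and $v'_\nu$ increases the exponent. Hence
\begin{equation} \label{E:D}
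  \deg \phi_k(M) \leq D(M) := \sum_{\mu=1}^P v_\mu w_\mu
  = \sum_{j=1}^d \bigl( w_1 + \dots + w_{\nu_j(M)} \bigr),
\end{equation}
where $\nu_j(M) := \#\{ \mu : v_\mu \geq j \}$. Moreover,
\begin{equation} \label{E:top}
  \bigl[ u^{D(M)} \bigr] \phi_k(M) = \prod_{i \geq 0}
  \#\bigl\{ \text{rearrangements of } (v_\mu : w_\mu = q^i) \bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:Zeta}]
Here $s = 0$. Put $\delta := q-1-2\ell$. By (a) we have
$\delta \geq \max_i c_i \geq 1$, so $q \geq 4$. Every digit is at most $q-3$,
and hence $c \leq Q-3$. Thus the sequence $j_i = i$, with $r = d-1$, is
admissible. For large $d$, let $m$ be the least integer with
$\sigma(k_m) \geq (q-1)d - 2r\ell = \delta d + 2\ell$. Then condition (i) of
Proposition~\ref{P:crit} holds, and $m \geq d/(h(q-1))$. No power of $q$ occurs
more than $\delta$ times in $k = k_m$, so
\begin{equation} \label{E:decay}
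  w_{\mu+\delta} \leq w_\mu / q, \qquad \mu \geq 1.
\end{equation}

By Lemmas~\ref{L:sum} and~\ref{L:R}, the polynomial $U$ is the sum of
$\pm\phi_k(M_*)$, where
\[
  M_* := \Pi/M_0 = X_0^\eps (X_1 \cdots X_{d-1})^\delta X_d^{q-1},
\]
and an $\FF_p$-linear combination of polynomials $\phi_k(M)$ with $M \mid \Pi$
and $M < M_*$. For $1 \leq j \leq d$, put
$\nu_j := \nu_j(M_*) = q-1+\delta(d-j)$.

We first check that $\phi_k(M_*)$ has degree exactly $D(M_*)$. If all digits are
less than $p$, each factor in \eqref{E:top} divides some $c_i!$ and so is prime
to $p$. If all non-zero digits equal a divisor $c'$ of $q-1$, then $c'$ divides
$\ell$, $\delta$, and every $\nu_j$. In that case $v_\mu$ is constant on each
set $\{ \mu : w_\mu = q^i \}$, and every factor is $1$.

Next let $M < M_*$ be one of the other monomials, and let $j$ be the largest
index at which they differ. They have the same total degree, so $j \geq 1$. We
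have $\nu_i(M) = \nu_i$ for $i > j$, and $\nu_j(M) \leq \nu_j - 1$. The exponents
in $M$ are at most $q-1 = \delta + 2\ell$, so
$\nu_{j-i}(M) \leq \nu_{j-i} + 2\ell i$ for $1 \leq i < j$. Since
$\nu_{j-i} = \nu_j + \delta i$, it follows from \eqref{E:D} and \eqref{E:decay}
that
\[
  D(M) - D(M_*) \leq -w_{\nu_j} + \sum_{i \geq 1} 2\ell i\, w_{\nu_j+\delta i}
  \leq w_{\nu_j} \biggl( -1 + \frac{2\ell q}{(q-1)^2} \biggr).
\]
This is negative, because $2\ell \leq q-2$ and $\nu_j \leq P$. Therefore
$\deg U = D(M_*)$. Finally $\nu_{d+1-i} \geq \delta i$, so \eqref{E:decay} gives
\[
  dk - \deg U = \sum_{j=1}^d \sum_{\mu > \nu_j} w_\mu
  \leq \sum_{i \geq 1} \frac{k}{q^i} \leq \frac{k}{3}.
\]
Thus (ii) holds, and Proposition~\ref{P:crit} applies. If $y = 1/b$ with
$b \mid q-1$ and $b \geq 3$, then $\ell$ and all digits are equal to $(q-1)/b$,
so (a) and (b) are satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:L}]
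Here $Q = q^h$ and $c = \ell = 1$. For $m \geq 2$ we have
\[
  k_m = k_2 + Q^2 + \dots + Q^{m-1}, \qquad k_2 = Q+1-n.
\]
Since $0 < k_2 < 2Q$, the integer $k_2$ has at most $h+1$ non-zero digits. Put
$N' := N+h+1$ and $B := N'+2$, so that $Q \geq 4B$.

For large $d$, let $j_1 < \dots < j_r$ be the integers $j$ with
$N' < j \leq d-1$ and $j \equiv d-1 \pmod 2$. They form an admissible sequence,
because $j_1 \leq B \leq Q-3$, and we have $r \leq d/2$. As $\ell = 1$, we can
choose $m$ so that $\eps = 0$, and then $m \geq (q-2)d - O(1)$. It remains to
verify condition (ii) of Proposition~\ref{P:crit}.

We separate the character and the lowest digits from the periodic part of $k$.
Put
\[
  G := X_d^{-s_0}\, \bchi\, \bff^{[k_2]} \in \FF[u][X_0,\dots,X_d],
  \qquad k' := k - k_2.
\]
We will use \eqref{E:D} and \eqref{E:top} for $k'$, so that $P = m-2$ and
$w_\mu = Q^{P+2-\mu}$. By Lemma~\ref{L:sum}, with
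$\Pi = (X_1 \cdots X_d)^{q-1}$,
\begin{equation} \label{E:U}
  U = (-1)^d \sum_{M',M''} R_{M'}\, G_{M''}\,
  \phi_{k'}\bigl( \Pi / (X_d^{s_0} M' M'') \bigr).
\end{equation}
Here $M'$ and $M''$ run over the monomials occurring in $R$ and $G$ such that
$X_d^{s_0}M'M''$ divides $\Pi$, and $R_{M'} \in \FF_p$ and $G_{M''} \in \FF[u]$
are their coefficients.

Up to a non-zero constant, $G$ is a product of powers of at most $N'$ linear
forms $\bff(\xi)$, with exponents at most $q-1$. The $\xi$ are distinct non-zero
elements of $\FF(u)$: they are inverses of roots of the conductor or powers
$u^{q^i}$. Set $X_0$ and $X_{N'+1}, \dots, X_d$ equal to $0$. By the Vandermonde
determinant these linear forms remain independent over $\FF(u)$. The ideal
$(X_1^q,\dots,X_{N'}^q)$ is generated by the $q$-th powers of any basis of linear
forms, so it does not contain the resulting specialization of $G$. Hence some
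monomial of $G$ divides $(X_1 \cdots X_{N'})^{q-1}$. Consequently, if $M_1$ is
the smallest monomial of $G$ dividing $\Pi$, then $M_1$ involves only
$X_1, \dots, X_{N'}$.

Since $q \geq 3$, the pair $(M_0,M_1)$ occurs in \eqref{E:U}. Write
\[
  M_* := \Pi/(X_d^{s_0}M_0M_1) = X_{v_1} \cdots X_{v_P}, \qquad
  v_1 \geq \dots \geq v_P,
\]
and put $v_{P+1} := 0$. Because $s_0 \leq q-2$, the monomial $M_*$ is divisible
by every $X_j$ with $N' < j \leq d$ and $j \equiv d \pmod 2$. Therefore
\begin{equation} \label{E:gaps}
  v_1 = d, \qquad v_\mu - v_{\mu+1} \leq B \quad (1 \leq \mu \leq P).
\end{equation}
The $w_\mu$ are distinct, so by \eqref{E:top} the term of \eqref{E:U} indexed by
$(M_0,M_1)$ has degree at least $D(M_*)$.

Consider any other pair $(M',M'')$. Then $M' \geq M_0$ and $M'' \geq M_1$, so the
monomial $M := \Pi/(X_d^{s_0}M'M'')$ is less than $M_*$. Let
$v'_1 \geq \dots \geq v'_P$ be its indices, and let $\mu$ be minimal with
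$v'_\mu \neq v_\mu$. Then $v'_\mu < v_\mu$, and $v_\mu$ is the largest index at
which the exponents of $M$ and $M_*$ differ. By \eqref{E:gaps} we have
$v'_{\mu+i} < v_\mu \leq v_{\mu+i} + iB$, and so
\begin{equation} \label{E:loss}
  D(M) - D(M_*) \leq -w_\mu + \sum_{i \geq 1} \frac{iB w_\mu}{Q^i}
  \leq -w_\mu + \frac{2B w_\mu}{Q}.
\end{equation}
We must also bound the degree of $G_{M''}$. Let $j$ be the largest index of a
variable in $M''$, and suppose that $j > N'$. Then $M_0M''$ agrees with $M_0M_1$
above the index $j$ and has a larger exponent at $j$. As $M'M'' \geq M_0M''$, the
monomials $M'M''$ and $M_0M_1$ must differ at some index $\geq j$, whence
$j \leq v_\mu$. In all cases, then, $j \leq \max(N',v_\mu) \leq B(P+1-\mu)$ by
\eqref{E:gaps}. It follows that
\begin{equation} \label{E:gain}
  \deg G_{M''} \leq k_2\, j < 2QB(P+1-\mu) \leq 2BQ^{P+1-\mu}
  = \frac{2Bw_\mu}{Q}.
\end{equation}
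Since $Q \geq 4B$, the inequalities \eqref{E:loss} and \eqref{E:gain} show that
the term indexed by $(M',M'')$ has degree less than $D(M_*)$.

We conclude that $\deg U \geq D(M_*)$. Using \eqref{E:gaps} once more, we find
for large $d$ that
\[
  \deg U \geq dk' - \frac{2Bw_1}{Q} \geq dk - dk_2 - \frac{k}{2}
  \geq \Bigl( d - \frac23 \Bigr) k.
\]
The theorem now follows from Proposition~\ref{P:crit}.
\end{proof}

\section{Examples} \label{S:examples}

We first write out the smallest instance of the construction and list some
values covered by the theorems. The last example treats $y=1/2$, which lies
outside their range.

\begin{example}
Let $q = 5$ and $y = 1/4$, so that $Q = 5$ and $c = 1$. Take $d = 2$, $r = 1$,
and $j_1 = 1$. Then $(J_1,J_2) = (2,3)$, and \eqref{E:lambda} reads
\[
  \lambda(g) = \bigl[ u^{12 \cdot 5^m} \bigr] g - \bigl[ u^{8 \cdot 5^m} \bigr] g.
\]
For $f = 1 + a_1u + a_2u^2 \in \FF_5[u]$ we have
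$f^{-1/4} = f(u)f(u^5)f(u^{25}) \cdots$. When $m=0$ we find directly that
\[
  \lambda(u f^{-1/4}) = a_1a_2 - a_2a_1 = 0, \qquad
  \lambda(u^2 f^{-1/4}) = a_2 - a_1^2.
\]
The first equation is Theorem~\ref{T:AL} for $1 \times 1$ matrices. The second
corresponds to $R = X_0X_2 - X_1^2$, whose smallest monomial is $X_1^2$, in
agreement with Lemma~\ref{L:R}.
\end{example}

\begin{example}
Over $\FF_4[\theta]$, Theorem~\ref{T:Zeta} shows that $\zeta(1/3)$ is
transcendental, and hence so is $\zeta(2/3) = \zeta(1/3)^2$. Over
$\FF_7[\theta]$ it applies to $\zeta(1/3)$, and to $\zeta(1/6-n)$ for every
$n \geq 0$ whose base $7$ digits are at most $3$.

Over $\FF_3[\theta]$, Theorem~\ref{T:L} with $h = 3$ applies to $\zeta(n+1/26)$
for $|n| \leq 25$. With $h = 4$ it shows that $L(n+1/80,\chi)$ is transcendental
whenever $|n| \leq 79$ and the conductor of $\chi$ has degree at most $13$. This
includes the characters modulo $\theta$ and $\theta^2+1$ whose values at $1$ are
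computed in \cite[\S 4]{LP13}. In each of these cases the function
$x \mapsto L(x,y;\chi)$, with $\chi$ primitive, has no zero in $K'$.
\end{example}

\begin{example}
Let $q \geq 5$ be odd. We show that
\[
  \zeta(1/2) \notin K(\sqrt{\theta}).
\]
Here $Q = q$, $\gamma = -1/2$, and $c = \ell = (q-1)/2 \leq q-3$. Thus the
sequence $j_i = i$, with $r = d$, is admissible. We take $m = 0$. The form $R$
has degree $(q-1)d$, and $M_0 = \Pi$. By Lemmas~\ref{L:sum} and~\ref{L:R},
\[
  \sum_{a \in A_{+,d}} R(a) = \pm 1.
\]
Suppose that $\zeta(1/2) \in K(\sqrt{\theta})$. Comparing coordinates in the
basis $1, \sqrt{u}$ over $\laurent{\FF_q}{u}$, we obtain a relation
\[
  \beta_0 \sum_{e \text{ even}} u^{e/2} S_e = \beta_1, \qquad
  \beta_0, \beta_1 \in \FF_q[u], \quad \beta_0 \neq 0.
\]
Let $d$ be large and even, multiply by $u^t$ with $t = d/2 + 1 - \deg\beta_0$,
and apply $\lambda$. For $e > d$ we have $\ord S_e \geq q^{2d}$ by \eqref{E:ord},
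so these terms vanish by Lemma~\ref{L:lambda}(a). The polynomials $u^t\beta_1$
and $u^{t+e/2}\beta_0$, $e < d$, lie in $u\FF_q[u]$ and have degree at most $d$.
By Lemma~\ref{L:lambda}(b), the right-hand side (where we take $a=1$) and the
terms with $e < d$ also vanish. The term $e = d$ is, up to sign, the leading
coefficient of $\beta_0$, which is a contradiction.

This argument does not give transcendence. The form $R$ already has the full
degree $(q-1)d$, so we cannot let $m$ grow with $d$, as we did in
Proposition~\ref{P:crit} in order to remove the higher terms of \eqref{E:Ore}.
\end{example}

\end{document}
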